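\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\BN}{BN}
\DeclareMathOperator{\Quot}{Quot}
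\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\title[BN for $\Quot_n$]{Brill--Noether theory of Quot schemes of points on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a vector bundle on a smooth connected surface. We determine all irreducible components of the Brill--Noether loci in the Quot schemes of points of $F$, in every rank and characteristic. These are the loci of pairs $(K,p)$ where the subsheaf $K\subset F$ needs at least a given number of generators at $p$. The components are indexed by compositions satisfying explicit inequalities, and the dimension of the locus is given by a hook length formula. Rank one is the theorem of Bayer, Chen and Jiang.

We deduce that the corresponding loci of slope stable sheaves on any smooth complex projective surface are irreducible, Cohen--Macaulay and of expected dimension, once that dimension exceeds a constant independent of the number of generators.
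\end{abstract}

\maketitle

\section{Introduction}

Bayer, Chen and Jiang ask when the jumping loci of $\operatorname{Hom}$ in a product of two moduli spaces of sheaves have the expected dimension \cite[Question 1.1]{BCJ}. For the product of a surface with its Hilbert scheme of points, they prove that these loci are irreducible and of expected dimension, and they decide when they are non-empty. In higher rank the Hilbert scheme becomes a Quot scheme, which is singular, and the expected dimension is no longer a guide.

\begin{question}\label{question}
What are the irreducible components of the Brill--Noether loci in Quot schemes of points on a surface, and what are their dimensions?
\end{question}

Let $S$ be a smooth connected quasi-projective surface over an algebraically closed field $\kk$, and let $F$ be a vector bundle of rank $e\ge1$ on $S$. The scheme $\Quot_n(F)$ of subsheaves $K\subset F$ of colength $n$ is irreducible of dimension $(e+1)n$; see \cite{EL}, and \cite{MT} for the underlying statement on commuting matrices. For $r\ge1$ we set
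\[
\BN_{r,n}(F):=\{(K,p)\mid \dim K\otimes\kappa(p)\ge e+r\}\subset\Quot_n(F)\times S .
\]
Its expected codimension as a degeneracy locus is $r(r+e)$.

\begin{definition}\label{def:admissible}
A \emph{composition} of $r$ is a finite sequence $d=(d_1,d_2,\dots)$ of positive integers with sum $r$. Its \emph{weight} is $w(d)=\sum_l l\,d_l$. The \emph{excess} of the position $k$ is $\sum_{l>k}\max(d_l-d_k,0)$. For $i\ge0$, let $j_i$ be the number of positions $k$ with $d_k=i$. Let $m_i$ be the sum and $a_i$ the maximum of their excesses, both being zero if $j_i=0$. We call $d$ \emph{admissible} if
\[
m_i+a_{i-1}+a_{i+1}\le j_i\qquad\text{for all } i\ge1 .
\]
\end{definition}

Partitions, that is, weakly decreasing compositions, are always admissible. Let $Z_d$ be the locus of pairs $(K,p)$ such that, for every $l\ge 1$, the $l$th layer of the socle filtration of $(F/K)_p$ has dimension $d_l+d_{l+1}+\cdots$. Our main result answers Question~\ref{question} in full.

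\begin{theorem}\label{thm:main}
For all $e,r,n\ge1$, the irreducible components of $\BN_{r,n}(F)$ are the closures of the loci $Z_d$, where $d$ runs through the admissible compositions of $r$ with all parts at most $e$ and with $w(d)\le n$. These closures are distinct, and
\[
\codim\bigl(Z_d,\ \Quot_n(F)\times S\bigr)=w(d)+\frac12\Bigl(r^2+\sum_l d_l^2\Bigr).
\]
\end{theorem}

For $e=1$ the only composition is $(1,\dots,1)$, of weight $r(r+1)/2$ and codimension $r(r+1)$. This is \cite[Theorem 1.2]{BCJ}, whose Cohen--Macaulay assertion follows from the value of the codimension. Higher rank behaves differently. Put $n_e(r):=\sum_{k=1}^r\lceil k/e\rceil$.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item $\BN_{r,n}(F)$ is non-empty if and only if $n\ge n_e(r)$.
\item In that case its codimension is
\[
\binom{r+1}2+\min_d\sum_{\square\in d}\operatorname{hook}(\square),
\]
where $d$ runs through the partitions of $r$ with parts at most $e$ and $w(d)\le n$.
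\item If $e\ge2$, no component has the expected codimension. If $e,r\ge2$, then $\BN_{r,n}(F)$ is irreducible if and only if $n=n_e(r)$.
\item In the variety of commuting pairs of $n\times n$ matrices, consider the locus where the common kernel has dimension at least $r$. Its components correspond to the admissible compositions of $r$ of weight at most $n$, and have the codimensions given in Theorem~\ref{thm:main}.
\end{enumerate}
\end{corollary}

\begin{example}
For $e$ and $n$ large and $r=1,\dots,5$, there are $1,2,4,7,11$ components. For $r=3$ they correspond to $(3)$, $(2,1)$, $(1,2)$, $(1,1,1)$ and have codimensions $12,11,12,12$. The general quotients at $p$ are $\kappa(p)^3$, $\cO/\fm_p^2\oplus\kappa(p)$, $\fm_p/\fm_p^3$ and $\cO/\fm_p^3$. The smallest composition that is not admissible is $(1,3)$.
\end{example}

Irreducibility and the expected dimension return when $F$ is allowed to move. Let $(S,H)$ be a polarised smooth complex projective surface, and fix a line bundle $L$ and a rank $e\ge2$. Let $M(c)$ be the moduli space of slope stable torsion-free sheaves of rank $e$, determinant $L$ and second Chern number $c$. Its expected dimension is $v(c)=2ec-(e-1)L^2-(e^2-1)\chi(\cO_S)$. Let $\BN_r(c)\subset M(c)\times S$ be the locus $\dim K\otimes\kappa(p)\ge e+r$, with its determinantal scheme structure.

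\begin{theorem}\label{thm:stable}
There is a constant $\rho_0=\rho_0(S,H,L,e)$ with the following property. For all $r\ge1$ and all $c$ such that $\rho:=v(c)+2-r(r+e)\ge\rho_0$, the locus $\BN_r(c)$ is non-empty, irreducible and Cohen--Macaulay of dimension $\rho$.
\end{theorem}

We do not compute $\rho_0$, and we do not study the scheme structure of $\BN_{r,n}(F)$.

\subsection{Previous results}
In rank one, the theorem of \cite{BCJ} sharpened a codimension bound of Ellingsrud and Str{\o}mme \cite{ES}. Cavey, Gorsky, Oblomkov and Turner \cite{CGOT} have since identified the rank one loci on the plane, with $p$ fixed, as birational models of Hilbert schemes of the blown-up plane.

In higher rank, Nakajima and Yoshioka \cite{NY} used Brill--Noether loci of stable sheaves to compare moduli spaces on a surface and on its blow-up. The closest earlier result is due to Zhao \cite{Zh}. He extends the theorem of \cite{BCJ} to smooth moduli spaces of stable sheaves, under some technical assumptions, and to framed sheaves on $\mathbb P^2$. Theorem~\ref{thm:stable} needs no smoothness and no condition on the surface, but requires $\rho\ge\rho_0$.

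These results do not apply to Quot schemes of rank at least two. Their irreducibility is treated in \cite{EL} and their cohomology in \cite{JKMRS}. We know of no earlier determination of the dimension or of the components of their Brill--Noether loci.

\subsection{Proofs}
In Section~\ref{sec:socle} we stratify by the socle filtration and show that only the strata $Z_d$ can give components. Removing the socle is also the inductive step of \cite[Section 3]{BCJ}, and our dimension formula is an analogue of Iarrobino's for Hilbert--Samuel strata \cite{Ia}.

The main difficulty is to decide which $Z_d$ lie in the closure of others, since dimensions do not detect this. As in \cite{NY}, we pass to vector bundles on the blow-up of $p$. A flag in $F$ then degenerates at finitely many points of the exceptional curve, much as for quasi-maps to flag varieties \cite{FM}, and the numbers $a_i$ and $m_i$ count these points. In Section~\ref{sec:blowup} a Pl\"ucker relation shows that admissible strata give components. In Section~\ref{sec:deform} we deform out of every other stratum by smoothing a nodal curve. Section~\ref{sec:global} completes the proofs.

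\section{Brill--Noether loci via socle filtrations}\label{sec:socle}

In this section we divide $\BN_{r,n}(F)$ into irreducible strata, and discard those that do not come from compositions of $r$.

\subsection{The socle stratification}
Given $(K,p)$, put $T=(F/K)_p$. The module $K_p$ has rank $e$ and projective dimension at most one, and $\Tor_1(K_p,\kappa(p))=\Tor_2(T,\kappa(p))\cong\soc T$. Hence
\[
\dim K\otimes\kappa(p)=e+\dim\soc T .
\]
The \emph{socle sequence} $h=(h_1,h_2,\dots)$ of $(K,p)$ is defined by
$h_1+\dots+h_l=\dim\{t\in T\mid \fm_p^lt=0\}$.
By semicontinuity, the locus $Z_h$ of pairs with socle sequence $h$ is locally closed. The locus $\BN_{r,n}(F)$ is the union of the $Z_h$ with $h_1\ge r$.

Put $d_l=h_l-h_{l+1}$, so that $|h|:=\sum h_l=\sum l\,d_l$. Compositions of $r$ correspond to the sequences with $h_1=r$ that decrease strictly until they reach zero, and then $Z_h=Z_d$.

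\begin{lemma}\label{lem:strata}
If $Z_h\neq\emptyset$, then $|h|\le n$, all $d_l$ are at most $e$, and $Z_h$ is irreducible of codimension $|h|+\frac12(h_1^2+\sum d_l^2)$ in $\Quot_n(F)\times S$.
\end{lemma}

\begin{proof}
For $h=0$ the stratum is open. Otherwise put $h'=(h_2,h_3,\dots)$. For $(K,p)\in Z_h$ let $K'\subset F$ be the preimage of $\soc T$. Then $(K',p)\in Z_{h'}\subset\Quot_{n-h_1}(F)\times S$.

The spaces $K'\otimes\kappa(p)$ form a vector bundle of rank $e+h_2$ on the reduced scheme $Z_{h'}$. Taking kernels maps its Grassmann bundle of $h_1$-dimensional quotients to $\BN_{h_1,n}(F)$. The open subset on which the socle has dimension exactly $h_1$ maps bijectively onto $Z_h$. By induction, $Z_h$ is irreducible of dimension $\dim Z_{h'}+h_1(e-d_1)$, and $d_1\le e$. So the codimension increases by $h_1+h_1d_1=h_1+\frac12(h_1^2-h_2^2+d_1^2)$.
\end{proof}

\subsection{Reduction to the local case}\label{sec:reduction}
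Let $R=\kk[[\delta]]$; an \emph{arc} is an $R$-valued point. Suppose $|h|\le n$ and $h_1\ge r$. The closure of $Z_h$ is a component of $\BN_{r,n}(F)$ if and only if $Z_h$ contains a point such that every arc in $\BN_{r,n}(F)$ through it stays in $Z_h$.

Given an arc through $(K,p)\in Z_h$, trivialise $F$ near $p$ and choose formal coordinates $x,y$ centred at the moving point. The part of the quotient that specialises to $p$ is then a quotient of $\kk[[x,y,\delta]]^e$ which is free of rank $|h|$ over $R$. It determines the socle sequence along the arc. Conversely, every such local family comes from an arc, by adding a constant quotient supported elsewhere. So the criterion does not depend on $S$, on $n\ge|h|$, or on the bundle $F$ of rank $e$. The same is true of the non-emptiness of $Z_h$.

Until the end of Section~\ref{sec:deform} we therefore take $S=\mathbb A^2$, $F=\cO^e$ and $n=|h|$. Using translations, we fix $p=0$ and write $\BN_r$ for the resulting locus. Points of $Z_h$ are submodules $K\subset A^e$ of finite colength, where $A=\kk[[x,y]]$ has maximal ideal $\fm$.

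\subsection{Modules with equal kernels}
Following \cite{CFS}, we say that $T=A^e/K$ has \emph{equal kernels} if $\ker(\ell\colon T\to T)=\soc T$ for every non-zero linear form $\ell$ in $x,y$. We also say this of $K$.

\begin{proposition}\label{prop:strict}
If $\overline{Z_h}$ is a component of $\BN_r$, then $h$ corresponds to a composition of $r$.
\end{proposition}

\begin{proof}
Choose a point of $Z_h$ on no other component, with quotient $T$. As in \cite{MT}, we move $y$ in the centraliser of $x$: a $\kk[x]$-linear endomorphism $\theta$ of $T$ defines an arc on which $y$ acts by $y+\delta\theta$.

Suppose that $t\in\ker x$ does not lie in $\soc T$. Write its image in $T'=T/\soc T$ as $x^k\bar v$ with $k$ maximal. Then $\kk[x]\bar v$ is a direct summand of the $\kk[x]$-module $T'$. A lift $v\in T$ satisfies $x^kv-t\in\soc T$, so $x^{k+1}v=0$. The composition
\[
\theta\colon T\to T'\to\kk[x]\bar v\cong\kk[x]v\subset T
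\]
is therefore a non-zero idempotent that kills $\soc T$. Its arc lies in $\BN_r$. It leaves $Z_h$, because $y+\delta\theta$ is not nilpotent. This is a contradiction, so $\ker x=\soc T$. The same argument applies to every linear form, so $T$ has equal kernels.

If $h_1>r$, let $\theta$ be the projection onto one Jordan block of $x$. At the generic point of its arc the socle is $\ker x\cap\ker\theta$, of dimension $h_1-1\ge r$. This is again a contradiction, so $h_1=r$.

Every $\ell\ne0$ induces an injection $\soc T'\to\soc T$. A pencil of square matrices has a singular member, so $h_2<h_1$. Finally, $T'$ has equal kernels: if $\ell t\in\soc T$, then $\ell\fm t=0$, so $\fm t\subset\soc T$. By induction, $h$ decreases strictly until it reaches zero.
\end{proof}

\section{Brill--Noether loci via bundles on the blow-up}\label{sec:blowup}

In this section we describe the general point of $Z_d$ by a vector bundle on the blow-up, and prove that admissible compositions give components.

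\subsection{From quotients to bundles}
Let $X\to\Spec A$ be the blow-up of the origin, with exceptional curve $C$, whose generic point we call $\eta$. Let $\cX\to\Spec A[[\delta]]$ be the blow-up of $\{x=y=0\}$, with exceptional divisor $\cC$. Then $X=\{\delta=0\}\subset\cX$, and all closed points of $\cX$ lie on $C$. We pull back functions from $X$ to $\cX$ along the natural projection.

On either scheme, $\cO(1)$ is the ideal of the exceptional divisor, and $s\in H^0(\cO(-1))$ is its equation. In local computations we trivialise $\cO(1)$. On both schemes
\begin{equation}\label{eq:vanishing}
H^1(\cO(k))=0\quad\text{for }k\ge-1,\qquad H^0(\cO[s^{-1}])=H^0(\cO).
\end{equation}
A \emph{modification} is a locally free subsheaf of $\cO[s^{-1}]^e$ of rank $e$ that equals $\cO^e$ where $s\neq0$. A modification on $\cX$ restricts to one on $X$. A modification is determined by its stalk at the generic point of the exceptional divisor.

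\begin{lemma}\label{lem:dictionary}
Let $K\subset A^e$ have equal kernels and socle dimension $r$.
\begin{enumerate}
\item $E(K):=K\cdot\cO_X$ is a modification, and minimal generators of $K$ give an exact sequence $0\to\cO(-1)^r\to\cO^{r+e}\to E(K)\to0$.
\item If $\cK\subset A[[\delta]]^e$ is an arc in $\BN_r$ through $K$, then $\cK\cdot\cO_\cX$ is a modification restricting to $E(K)$. In particular, the quotient stays supported at the origin.
\item Every modification $\cE$ on $\cX$ restricting to $E(K)$ comes from such an arc.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Phi\colon A^r\to A^{r+e}$ be a minimal presentation of $K$. The kernel of $\ell$ on $T$ is $\Tor_1(T,A/\ell)$, which is the torsion submodule of $K/\ell K$. As it has length $r$, all elementary divisors of $\Phi$ over $A/\ell$ have order one. So $\Phi/s\colon\cO(-1)^r\to\cO^{r+e}$ is injective on every fibre. Its cokernel is locally free of rank $e$ and surjects onto $E(K)$, hence equals it.

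(2) By flatness, $\Phi$ lifts to a presentation of $\cK$. Its entries lie in $(x,y)$, because the arc lies in $\BN_r$. As in (1), $\cK\cdot\cO_\cX$ is the cokernel of $\Phi/s$ and is locally free. Away from $\cC$, its inclusion in $\cO^e$ is an isomorphism in codimension one, hence an isomorphism.

(3) We have $H^1(E(K))=0$ by (1), so the generators lift to a surjection $\cO^{r+e}\to\cE$. Its kernel restricts to $\cO(-1)^r$ on $X$, so it is $\cO(-1)^r$, as $H^1(\cO_X)=0$. By \eqref{eq:vanishing}, $\cK=H^0(\cE)$ is a submodule of $A[[\delta]]^e$, presented by a lift of $\Phi$ with entries in $(x,y)$. Thus $\cK/\delta\cK=K$ injects into $A^e$. The quotient by $\cK$ is then finite and free over $R$, and gives the required arc.
\end{proof}

\subsection{Defects}
Let $d$ be a composition of $r$ with parts at most $e$, and put $\lambda_k=\#\{l\mid d_l\ge k\}$. Then $\sum\lambda_k=r$ and $j_k=\lambda_k-\lambda_{k+1}$. Moreover
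\begin{equation}\label{eq:weight}
w(d)=\sum_k\binom{\lambda_k+1}2+\sum_k m_k .
\end{equation}
Indeed, this is clear for partitions, and exchanging adjacent parts $d_l<d_{l+1}$ lowers both sides by $d_{l+1}-d_l$.

Let $\be_1,\dots,\be_e$ be the standard basis, and let $U$ be the group of upper unitriangular matrices. Write $\xi_k(\varphi)\in U$ for the elementary matrix with entry $\varphi$ at $(k,k+1)$. Put
\[
s^\lambda=\diag(s^{\lambda_1},\dots,s^{\lambda_e}),\qquad
\sigma_k=s^{\lambda_1+\dots+\lambda_k}\,\be_1\wedge\dots\wedge\be_k .
\]
For a modification $E$ on $X$, we view $\sigma_k$ as a rational section of $\bigwedge^kE\otimes\cO(-\lambda_1-\dots-\lambda_k)$.

\begin{definition}\label{def:type}
A modification $E$ on $X$ has \emph{type $d$} if the following hold.
\begin{enumerate}
\item[(T1)] $E_\eta=b\,s^\lambda\cO_\eta^e$ for some $b\in U(\cO_\eta)$. In particular, each $\sigma_k$ is regular, and its zero scheme $W_k$ is finite and supported on $C$.
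\item[(T2)] The $W_k$ are pairwise disjoint, and $W_k$ has $a_k$ points and length $m_k$. At each of its points its ideal is $(u,s^\mu)$, where $u,s$ are local coordinates and $1\le\mu\le j_k$.
\end{enumerate}
We call such a point a \emph{defect} of \emph{colour} $k$ and \emph{depth} $\mu$.
\end{definition}

Put $E_k=E\cap\langle\be_1,\dots,\be_k\rangle$. This sheaf is reflexive, hence locally free. By (T1) it lies in $s^{\lambda_k}\cO^e$, and $\sigma_k$ generates its determinant. It is a subbundle of $E$ away from $W_k$.

\begin{proposition}\label{prop:general}
Let $d$ be a composition with parts at most $e$. Then $Z_d$ is non-empty, a general $K\in Z_d$ has equal kernels, and $E(K)$ has type $d$.
\end{proposition}

\begin{proof}
We use induction on the number of parts, starting from the empty composition and $K=A^e$. Put $i=d_1$ and $d'=(d_2,d_3,\dots)$, and mark the data of $d'$ by a prime. Let $K'\in Z_{d'}$ be general, and put $E'=E(K')$. By Lemma~\ref{lem:dictionary}, $E'|_C$ is globally generated and $K'/\fm K'=H^0(E'|_C)$. Let $B$ be a general subspace of dimension $e-i$ in this space. Let $K\subset K'$ be its preimage, so that $\dim K'/K=r$.

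Call two subspaces \emph{transverse} if their sum is as large as possible. Let $V_k\subset E'|_C$ be the subbundle that agrees generically with $E'_k|_C$. Lift a basis of $B$ to $K'$, and let $\Delta$ be the wedge product of $\sigma'_i$ with these sections. For general $B$:
\begin{enumerate}
\item[(a)] $B$ injects into every fibre of $E'|_C$, and is transverse there to $V_k$ for all $k\ne i$;
\item[(b)] $\Delta|_C$ has only simple zeros, and none at a defect of colour different from $i$.
\end{enumerate}
Indeed, at a given point of $C$, (a) fails in codimension at least two. For (b), note that $\sigma'_i|_C$ has simple zeros. The remaining factor of $\Delta|_C$ is the determinant of $e-i$ general sections of $E'|_C/V_i$. This bundle is a sum of line bundles of non-negative degree, so every form of the right degree is such a determinant.

The lifts of $B$ span a subbundle of $E'$, again denoted $B$. Locally $E'=P\oplus B$ with $P$ of rank $i$, and then $E:=K\cdot\cO_X=sP\oplus B$. So $E$ is a modification with determinant $\cO(-rC)$. Restricting to the strict transform of a line $\{\ell=0\}$ gives $\dim T/\ell T=r$ for $T=A^e/K$. Since $K'/K\subset\soc T\subset\ker\ell$, these three spaces coincide. Thus $K$ has equal kernels and lies in $Z_d$. By the proof of Lemma~\ref{lem:strata}, it is a general point of $Z_d$.

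At $\eta$ we may take $P=E'_i$. Then $B$ has a basis obtained from the last $e-i$ columns of $b's^{\lambda'}$ by adding combinations of the first $i$ columns. As $\lambda'$ is weakly decreasing, (T1) follows.

For (T2), write $I(\cdot)$ for the ideal of a section. Let $\sigma'_{k,l}$ be the component of $\sigma'_k$ in $\bigwedge^lP\otimes\bigwedge^{k-l}B$. Since $\sigma_k=s^{\min(k,i)}\sigma'_k$, we have
\[
I(\sigma_k)=\sum_l s^{\min(k,i)-l}\,I(\sigma'_{k,l}).
\]
The \emph{top} component of a decomposable $k$-vector, the one with $l=\min(k,i)$, is non-zero exactly when its $k$-plane is transverse to $B$.

Let $k\neq i$. We claim that the top component already generates $I(\sigma'_k)$, so that $W_k=W'_k$. Away from $W'_k$ this is (a). Near a point of $W_k'$ we have $\sigma'_k=\sigma'_{k-1}\wedge v$, where $v$ is a section of the rank two bundle $E'_{k+1}/E'_{k-1}$. At this point $B$ is transverse to $V_{k-1}$ and $V_{k+1}$, by (a) and (b). It is therefore transverse to every $k$-plane between them. So the top component is the image of $v$ under a split injection, which proves the claim.

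Let $k=i$. Where $\Delta\ne0$, the ideal $I(\sigma_i)$ is trivial. At a zero of $\Delta$ on $C$, we may choose $P\supset E'_{i-1}$, by (a) and (b). Then only $l=i$ and $l=i-1$ occur, so $I(\sigma_i)=(\Delta)+sI(\sigma'_i)$. Here $\Delta,s$ are local coordinates, and $I(\sigma'_i)=(\Delta,s^\mu)$, where $\mu$ is the old depth, or zero if there was no defect. Hence $I(\sigma_i)=(\Delta,s^{\mu+1})$.

The number of zeros of $\Delta|_C$ is $\sum_{k>i}\lambda'_k$, which is the excess of the first position of $d$. This excess equals both $a_i$ and $m_i-m'_i$. As $j_i=j'_i+1$, this proves (T2).
\end{proof}

These conditions are constructible. We fix a dense open subset $Z_d^\circ\subset Z_d$ on which they hold at all geometric points.

\begin{lemma}\label{lem:normalform}
Let $E$ have type $d$, and let $z\in C$ be a closed point. If $z$ is not a defect, then $E_\eta=b\,s^\lambda\cO_\eta^e$ with $b\in U(\cO_{X,z})$. If $z$ is a defect of colour $k$ with ideal $(u,s^\mu)$, then
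\[
E_\eta=b\;\xi_k\bigl(c\,s^{j_k-\mu}/u\bigr)\,s^\lambda\cO_\eta^e
\qquad\text{with } b\in U(\cO_{X,z}),\ c\in\cO_{X,z}^\times .
\]
\end{lemma}

\begin{proof}
If $z\notin W_{l-1}$, then $E_l/E_{l-1}$ is free at $z$. It is generated by a vector $s^{\lambda_l}b_l$, where $b_l\in\be_l+\langle\be_1,\dots,\be_{l-1}\rangle$ is regular at $z$. This proves the first statement.

If $z\in W_k$, then $E_{k+1}/E_{k-1}$ is free of rank two, and the class of $s^{\lambda_k}b_k$ has ideal $(u,s^\mu)$. So it has a basis, represented by vectors $s^{\lambda_{k+1}}v$ and $s^{\lambda_{k+1}}v'$, such that $s^{j_k}b_k=s^\mu v-uv'$ after adjusting the lift $b_k$. As $\mu\le j_k$, we get
\[
v=s^{j_k-\mu}b_k+ub',\qquad v'=s^\mu b'
\]
with $b'$ regular. Comparing determinants shows that the coefficient of $\be_{k+1}$ in $b'$ is a unit $c^{-1}$. Put $b_{k+1}=cb'$ and $b=(b_1,\dots,b_e)$.
\end{proof}

\subsection{Admissible strata are components}

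\begin{proposition}\label{prop:rigid}
If $d$ is admissible with parts at most $e$, then $\overline{Z_d}$ is a component of $\BN_r$.
\end{proposition}

\begin{proof}
Otherwise, by Proposition~\ref{prop:strict}, $Z_d\subset\overline{Z_{\tilde d}}$ for a composition $\tilde d$ of $r$ with $\dim Z_{\tilde d}>\dim Z_d$. Lemma~\ref{lem:dictionary}(2) gives $w(\tilde d)=n=w(d)$. Choose an arc with closed point in $Z_d^\circ$ and generic point in $Z^\circ_{\tilde d}$. Let $\cE$ be its modification, and put $E=\cE|_X$. Mark the data of $\tilde d$ by a tilde, and put $\beta_k=\sum_{l\le k}(\tilde\lambda_l-\lambda_l)$.

By (T1) for the generic fibre, $\tilde\sigma_k$ is a regular section of a twist of $\bigwedge^k\cE$. It restricts to $s^{\beta_k}\sigma_k$ on $X$, so $\beta_k\ge0$. Also $\beta_0=\beta_e=0$. We claim that
\begin{equation}\label{eq:loss}
m_k-\tilde m_k\le\beta_km_k+(\beta_{k-1}+\beta_{k+1})a_k\qquad(1\le k<e).
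\end{equation}

This is clear if $\beta_k\ge1$, so assume $\beta_k=0$. Let $z$ be a defect of $E$ of colour $k$, with ideal $(u,s^\mu)$. Choose a basis $v_1,\dots,v_e$ of $E_z$ adapted to $E_{k-1}\subset E_{k+1}$, such that
\[
\sigma_k=v_1\wedge\dots\wedge v_{k-1}\wedge(uv_k+s^\mu v_{k+1}),
\]
and lift it to $\cE_z$. Let $\Delta_l$ be the coefficient of $v_1\wedge\dots\wedge v_l$ in $\tilde\sigma_l$. Let $\tau$ be the coefficient of $v_1\wedge\dots\wedge v_{k-1}\wedge v_{k+1}$ in $\tilde\sigma_k$. Modulo $\delta$ we have $\Delta_k=u$ and $\tau=s^\mu$, and $\Delta_{k\pm1}$ is $s^{\beta_{k\pm1}}$ times a unit. We use the Pl\"ucker relation
\begin{equation}\label{eq:pluecker}
\Delta_{k-1}\Delta_{k+1}\,\tilde\sigma_k\equiv0\mod(\Delta_k,\tau).
\end{equation}
To prove it, contract $\tilde\sigma_k$ with the first $k-1$ dual basis vectors. We get a vector $v$ with coordinates $(0,\dots,0,\Delta_k,\tau,\dots)$ and with $\tilde\sigma_{k-1}\wedge v=\Delta_{k-1}\tilde\sigma_k$. It lies in the subspace defined by $\tilde\sigma_{k+1}$. By Cramer's rule, $\Delta_{k+1}v$ is then a combination of contractions of $\tilde\sigma_{k+1}$ whose coefficients are the first $k+1$ coordinates of $v$. This gives \eqref{eq:pluecker}.

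Now work in $\widehat\cO_{\cX,z}/(\Delta_k)\cong\kk[[s,\delta]]$, and let $\varphi$ be the greatest common divisor of the coefficients of $\tilde\sigma_k$. Then $\varphi$ divides $\tau$, and $\tau$ divides $\Delta_{k-1}\Delta_{k+1}\varphi$. So $\tilde\sigma_k$ vanishes on the subscheme $\{\Delta_k=\varphi=0\}$, which is finite and flat over $R$ of degree at least $\mu-\beta_{k-1}-\beta_{k+1}$. Summing over the $a_k$ defects of colour $k$ and passing to the generic fibre proves \eqref{eq:loss}.

By \eqref{eq:weight}, \eqref{eq:loss} and admissibility,
\[
\sum_k\beta_kj_k+\frac12\sum_k(\beta_k-\beta_{k-1})^2
=\sum_k(m_k-\tilde m_k)
\le\sum_k\beta_k(m_k+a_{k-1}+a_{k+1})\le\sum_k\beta_kj_k .
\]
Hence $\tilde\lambda=\lambda$. So $\tilde d$ is a rearrangement of $d$ of the same weight. Lemma~\ref{lem:strata} now gives $\dim Z_{\tilde d}=\dim Z_d$, a contradiction.
\end{proof}

\section{Deformations of non-admissible strata}\label{sec:deform}

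In this section we prove the converse of Proposition~\ref{prop:rigid}. If the $i$th inequality fails, we construct a deformation that replaces $(\lambda_i,\lambda_{i+1})$ by $(\lambda_i+1,\lambda_{i+1}-1)$.

A \emph{branch} at $z\in C$ is the zero locus $C_z\subset X$ of a section $u_z\in H^0(X,\cO(1))$ whose restriction to $C$ vanishes exactly at $z$. It is the strict transform of a smooth curve germ. The ideal of a defect can always be written as $(u_z,s^\mu)$ for such a section.

\subsection{Smoothing a nodal curve}

\begin{lemma}\label{lem:curve}
Let $j\ge0$. Let $\Gamma\ne\emptyset$ and $\Gamma'$ be disjoint finite sets of closed points of $C$, with a branch at each point. For $z\in\Gamma$ let $0\le\mu_z\le j$ be integers, with maximum $\mu$, and assume
\begin{equation}\label{eq:budget}
\mu+|\Gamma'|\le j+1\le\sum_{z\in\Gamma}\mu_z+|\Gamma'| .
\end{equation}
Let $g\in H^0(X,\cO(\sum_{z\in\Gamma}C_z))$ be such that $(u_zg)|_{C_z}$ vanishes to order exactly $j-\mu_z$ for each $z\in\Gamma$. Then there are $f,\gamma\in H^0(\cX,\cO(|\Gamma|-1))$ with the following properties.
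\begin{enumerate}
\item Modulo $\delta$ we have $f=s\prod_{z\in\Gamma}u_z$ and $\gamma=gf$. Moreover $s\nmid f$, and $s\mid\gamma-c_0f$ for some $c_0\in\kk$.
\item At each closed point $z\notin\Gamma'$ there are $\tau,\zeta\in\cO_{\cX,z}$ with $\tau\gamma+\zeta f=s^{j+2}$ and $\tau\in(s,\delta)$.
\item At each $z\in\Gamma'$ there are $\tau,\zeta,\gamma',\tilde g_z\in\cO_{\cX,z}$ with $\gamma=u_z\gamma'+\tilde g_zf$ and $\tau\gamma'+\zeta f=s^{j+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Gamma_0=\{z\in\Gamma\mid\mu_z=\mu\}$ and fix $o\in\Gamma_0$. The index $q$ will run through $\Gamma\setminus\{o\}$. By \eqref{eq:budget} there are integers $0\le t_q\le\mu_q$ with
\[
\sum_q t_q=\sum_{z\in\Gamma}\mu_z+|\Gamma'|-j-1 .
\]

\emph{Step 1: the curve.} Fix a linear form $\omega\in H^0(\cO(1))$ with no zero in $\Gamma$. For each $q$ we shall choose a section $\ell_q$ of $\cO(1)$ on $\cX$ of one of two kinds. Either $\ell_q$ is a linear form with no zero in $\Gamma$, or $\ell_q=u_z-\kappa_q\omega$ with $z\in\Gamma$ and $0\ne\kappa_q\in\delta R$. In the second case we write $q\to z$. For $\varepsilon=\delta^M$ with $M\ge1$, put
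\[
f=s\prod_{z\in\Gamma}u_z-\varepsilon\prod_q\ell_q,\qquad D=\{f=0\}\subset\cX .
\]
The special fibre of $D$ is the nodal curve $D_0=C\cup\bigcup_{z\in\Gamma}C_z$. Near $z\in\Gamma$ we have
\begin{equation}\label{eq:node}
f=u_zv-(\text{unit})\cdot\varepsilon\prod_{q\to z}\kappa_q,\qquad v\equiv(\text{unit})\cdot s\mod\delta .
\end{equation}
So $D$ is normal, and for $z\in\Gamma$ the section $u_z$ has no zero on $D\setminus D_0$. Consider the rational section
\[
Y=\varepsilon^{\mu+1}\prod_q\ell_q^{t_q}\Big/\prod_{z\in\Gamma}u_z^{\mu_z+1}
\]
on $D$. For each $z\in\Gamma$, the equation of $D$ gives
\begin{equation}\label{eq:branch}
s^{\mu_z+1}/Y=\varepsilon^{\mu_z-\mu}\prod_q\ell_q^{\mu_z+1-t_q}\prod_{z'\in\Gamma\setminus\{z\}}u_{z'}^{\mu_{z'}-\mu_z}.
\end{equation}
If $q\to z$, then by \eqref{eq:node} $u_z$ vanishes along $C_z$ to higher order than $\kappa_q$. So $\ell_q/\kappa_q$ restricts to $-\omega$ on $C_z$. Hence \eqref{eq:branch} restricts to a nowhere vanishing section on $C_z$, provided that
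\[
\theta_z:=\varepsilon^{\mu_z-\mu}\prod_{q\to z}\kappa_q^{\mu_z+1-t_q}\in\kk^\times .
\]
We denote its value at $z$ by $\alpha_z\in\kk^\times$, using $\omega$ to trivialise $\cO(1)$.

\emph{Step 2: the parameters.} We claim that we can arrange $\theta_z\in\kk^\times$ for all $z\in\Gamma$, with $(\alpha_z)$ proportional to any given vector in $(\kk^\times)^\Gamma$.

For $q\notin\Gamma_0$ we take $q\to q$. To choose $\bar\ell_q=\ell_q|_C$ for the remaining $q$, consider
\[
(\mathbb P^1)^{\Gamma_0\setminus\{o\}}\longrightarrow\mathbb P^{|\Gamma_0|-1},\qquad
(\bar\ell_q)\longmapsto\Bigl(\prod_{q\in\Gamma_0\setminus\{o\}}\bar\ell_q(z)^{\mu+1-t_q}\Bigr)_{z\in\Gamma_0}.
\]
This is a morphism, since each $\bar\ell_q$ kills at most one coordinate. It pulls back $\cO(1)$ to an ample bundle, so it is finite, and hence surjective. Over a point with non-zero coordinates, no $\bar\ell_q$ vanishes on $\Gamma_0$. For $z\in\Gamma_0$ we then have $\theta_z=1$, and $\alpha_z$ is a fixed non-zero multiple of the $z$th coordinate. So we can achieve the required ratios on $\Gamma_0$.

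Put $N=(\mu+1)!$. If one of the forms $\bar\ell_q$ just chosen vanishes at a point $z\in\Gamma\setminus\Gamma_0$, we rescale it and take $\ell_q=u_z-\delta^N\omega$. Otherwise we take $\ell_q=\bar\ell_q$. Let $M$ be a large multiple of $N$. For $z\in\Gamma\setminus\Gamma_0$, the exponent $\mu_z+1-t_z$ of $\kappa_z$ in $\theta_z$ is positive and divides $N$. So we can choose $\kappa_z\in\delta R$ to give $\theta_z$ any value in $\kk^\times$. This choice affects $\alpha_z$ only, and the claim follows.

\emph{Step 3: the numerator.} On $D$, the section $Y$ has order zero along each $C_z$ with $z\in\Gamma$. Along $C$ it has order $(\mu+1)M$, while $s$ has order $M$. On $D\setminus D_0$ we have $Y=\prod\ell_q^{t_q}$ and $s=\prod\ell_q$ up to units. Since $t_q\le\mu\le j$ and $D$ is normal, both $Y$ and $s^{j+1}/Y$ are regular. By the choice of $\sum t_q$,
\[
\gamma_1:=\frac{s^{j+1}}{Y}\prod_{z\in\Gamma'}u_z\ \in H^0(D,\cO(|\Gamma|)).
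\]
For $z\in\Gamma$, both $\gamma_1$ and $g\prod_{z'\in\Gamma}u_{z'}$ vanish on $C_z$ to order exactly $j-\mu_z$. By Step 2 we may assume that their ratios take the same value at all $z\in\Gamma$. These ratios then extend to a unit on $D_0$, which lifts to $D$ because $H^1(\cO_{D_0})=0$. So there is a unit $\chi$ on $D$ such that $\chi\gamma_1=g\prod_{z'\in\Gamma} u_{z'}$ on all these branches.

As $H^1(\cX,\cO(1))=0$, we can lift $\chi\gamma_1$ to a section $\gamma_2$ on $\cX$. Modulo $\delta$ we have $\gamma_2=(g-\varphi)\prod_{z\in\Gamma}u_z$ for some $\varphi\in A$. Put $\gamma=s\gamma_2+\varphi f$. Then (1) holds with $c_0=\varphi(0)$. On $D$ we have $\gamma=\chi\,(s^{j+2}/Y)\prod_{z\in\Gamma'}u_z$. So (2) and (3) hold, with $\tau$ a local lift of a unit multiple of $Y$.
\end{proof}

\subsection{Gluing}
Let $\cA$ be the local ring of $\cX$ at the generic point of $\cC$. An $\cA$-lattice $\Lambda\subset\cA[s^{-1}]^e$ defines a sheaf $\cE(\Lambda)=\cO_\cX[s^{-1}]^e\cap\Lambda$. Since $\cO_{\cX,z}[s^{-1}]\cap\cA=\cO_{\cX,z}$, we have the following criterion.
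\begin{enumerate}
\item[$(*)$] If an $\cA$-basis of $\Lambda$ is also a basis of $\cO_{\cX,z}[s^{-1}]^e$, then $\cE(\Lambda)$ is free at $z$ on this basis.
\end{enumerate}

\begin{proposition}\label{prop:deform}
If $d$ has parts at most $e$ and is not admissible, then $\overline{Z_d}$ is not a component of $\BN_r$.
\end{proposition}

\begin{proof}
Choose $i$ with $m_i+a_{i-1}+a_{i+1}>j_i$, and write $j=j_i$. We have $i<e$, because $a_{e-1}\le j_e$ and $m_k=a_k=0$ for $k\ge e$. Let $K\in Z_d^\circ$ and $E=E(K)$. We shall construct an arc in $\BN_r$ through $K$ whose generic point does not have type $d$. Then no non-empty open subset of $Z_d^\circ$ is open in $\BN_r$, which proves the proposition.

Let $\Gamma$ be the set of defects of colour $i$, and let $\mu_z$ be their depths. If there are none, let $\Gamma$ consist of one point that is not a defect, with any branch and with $\mu_z=0$. The second formula of Lemma~\ref{lem:normalform} holds there with $k=i$ and $c=1$. Let $\Gamma'$ be a set of $\max(0,j+1-m_i)$ defects of colours $i\pm1$. Such a set exists by the choice of $i$, and \eqref{eq:budget} holds.

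Let $\Sigma\supset\Gamma'$ be the set of all defects of colour different from $i$. If it is empty, we add an auxiliary point outside $\Gamma$, with a branch. Let $\cX^\circ\subset\cX$ be the affine open subset where $\prod_{z\in\Sigma}u_z\neq0$, and put $X^\circ=\cX^\circ\cap X$.

\emph{Step 1: the entry $(i,i+1)$.} Let $U'\subset U$ be the normal subgroup on which this entry vanishes. Write the matrix $b$ of Lemma~\ref{lem:normalform} at $z$ as $b_z\,\xi_i(g_z)$, with $b_z\in U'(\cO_{X,z})$ and $g_z\in\cO_{X,z}$. For $z\in\Gamma$, we add $c\,s^{j-\mu_z}/u_z$ to $g_z$.

The entry $(i,i+1)$ of the matrix in (T1) is determined modulo $s^j$. So the $g_z$ agree modulo $s^j$, and define a section of $\cO(\sum_{z\in\Gamma}C_z)$ on the divisor $jC+\sum_{z\in\Gamma\cup\Gamma'}C_z$. Since $|\Gamma'|\le j+1$, we have $H^1(X,\cO(j-|\Gamma'|))=0$. Hence this section extends to a section $g$ on $X$.

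Apply Lemma~\ref{lem:curve} to $g$. After changing the basis of $\cO^e$ by the constant matrix $\xi_i(c_0)$, we may assume that $s\mid\gamma$.

\emph{Step 2: a block diagonal family.} Let $\lambda^+$ be obtained from $\lambda$ by replacing $(\lambda_i,\lambda_{i+1})$ with $(\lambda_i+1,\lambda_{i+1}-1)$. Put
\[
\Lambda=\xi_i(\gamma/f)\,s^{\lambda^+}\cA^e,\qquad\cG=\cE(\Lambda).
\]
This sheaf is the direct sum of the rank one \emph{blocks} $s^{\lambda_k}\cO\be_k$ for $k\ne i,i+1$, and of one block of rank two. By Lemma~\ref{lem:curve}, we can write $\tau\gamma+\zeta f=s^{j+2}$ near each closed point outside $\Gamma'$, and also locally on $\cX^\circ$. Necessarily $s\mid\zeta$. By $(*)$, the rank two block is free there, with basis the columns of
\begin{equation}\label{eq:block}
s^{\lambda_{i+1}-1}\begin{pmatrix}\gamma&\zeta\\ f&-\tau\end{pmatrix},
\qquad\text{whose inverse is}\qquad
s^{-\lambda_i-1}\begin{pmatrix}\tau&\zeta\\ f&-\gamma\end{pmatrix}.
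\end{equation}
Modulo $\delta$ and at $\eta$, we have $\gamma=gf$, the function $f/s$ is a unit, and $s\mid\tau$. So the restriction $G=\cG|_{X^\circ}$ satisfies $G_\eta=\xi_i(g)s^\lambda\cO_\eta^e$. In particular, $E_\eta=b_zG_\eta$ for $z\notin\Sigma$.

Put $J=\{1,\dots,i-1,i+1\}$. Let $\cU\subset U'(\cO_\cX[s^{-1}])$ be the following sheaf of matrices: the entry $(k,l)$ may have a simple pole along $\cC$ if $k\in J$ and $l\notin J$, and all other entries are regular. In $U'$ the entries with $k\notin J$ and $l\in J$ vanish, so $\cU$ is a sheaf of groups. It has a central series with quotients $\cO$ and $\cO(-1)$. By \eqref{eq:vanishing}, every $\cU$-torsor on $\cX$ is trivial.

On $\cX^\circ$, let $\cH$ be the sheaf of block upper unitriangular automorphisms of $\cG$. Since $s$ divides $\gamma$ and $\zeta$, formula \eqref{eq:block} shows that $\cH\subset\cU$.

\emph{Step 3: local models.} For each $z\in\Sigma$ we construct a section $\nu_z$ of $\cU$, defined near $z$ where $u_z\ne0$, such that
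\begin{equation}\label{eq:model}
\cE(\nu_z\Lambda)\text{ is free at }z,\qquad E_\eta=b_z\bar\nu_zG_\eta\ \text{ for some }b_z\in U'(\cO_{X,z}).
\end{equation}
A bar denotes reduction modulo $\delta$. At an auxiliary point we take $\nu_z=1$. Otherwise let $z$ have colour $k$ and depth $\mu$, and put $u=u_z$ and $\varphi=c\,s^{j_k-\mu}/u$. By Lemma~\ref{lem:normalform}, the second condition holds if
\begin{equation}\label{eq:nubar}
\bar\nu_z=\xi_i(g_z)\,\xi_k(\varphi)\,\xi_i(-g_z).
\end{equation}

Suppose first that $z\notin\Gamma'$. The matrix \eqref{eq:nubar} has the form $1+\bar v\otimes\bar\psi/(us^\mu)$. Here $\bar v$ is a nowhere vanishing local section of the block of $\cG|_X$ containing the index $k$, and $\bar\psi$ is a nowhere vanishing local section of the dual of the next block. Lift them to sections $v$ and $\psi$ over $\cX$, and put
\[
\nu_z=1+v\otimes\psi/(us^\mu).
\]
This lies in $\cU$, by \eqref{eq:block} and since $\mu\le j_k$. Choose a basis of $\cG_z$ containing $v$ and a vector $v'$ whose dual coordinate is $\psi$. Replacing $v,v'$ by $uv'+s^{-\mu}v$ and $s^\mu v'$ gives a basis of $\nu_z\Lambda$ that satisfies $(*)$.

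Now let $z\in\Gamma'$. With the notation of Lemma~\ref{lem:curve}(3), put
\[
\nu_z=\xi_i(\tilde g_z)\,\xi_k(\varphi)\,\xi_i(-\tilde g_z).
\]
We have $\tilde g_z\equiv g\equiv g_z$ modulo $(u,\delta)$. So $\bar\nu_z$ differs from \eqref{eq:nubar} by an element of $U'(\cO_{X,z})$, which we absorb into $b_z$. It remains to check $(*)$ for the lattice
\[
\xi_i(-\tilde g_z)\,\nu_z\Lambda=\xi_k(\varphi)\,\xi_i(u\gamma'/f)\,s^{\lambda^+}\cA^e .
\]
Let $k=i+1$. We use the coordinates $i,i+1,i+2$, divide by $s^{\lambda_{i+1}}$, and put $\vartheta=c^{-1}s^{-j_k}$. The lattice is then spanned by
\[
v_1=(s^{j+1},0,0),\qquad v_2=(u\gamma'/s,\ f/s,\ 0),\qquad v_3=(0,\ s^{-\mu},\ u\vartheta).
\]
As $u$ and $f$ are units of $\cA$, another basis consists of $v_3$ and
\begin{align*}
v_4&=(s^{\mu-1}fv_3-v_2)/u=(-\gamma'/s,\ 0,\ s^{\mu-1}f\vartheta),\\
v_5&=(\tau v_4+v_1)/f=(\zeta/s,\ 0,\ s^{\mu-1}\tau\vartheta).
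\end{align*}
Its entries lie in $\cO_{\cX,z}[s^{-1}]$ and its determinant is $\pm s^j\vartheta$, so $(*)$ applies.

If $k=i-1$, we pass to the dual lattice and reverse the order of the coordinates $i-1,i,i+1$. Up to signs and a power of $s$, this gives the lattice just treated, and we take the dual basis. This proves \eqref{eq:model}.

\emph{Step 4: gluing.} On $X^\circ$, the local sections of $U'(\cO_X)$ that carry $G$ to $E$ form a torsor under the stabiliser of $G$. This stabiliser is an iterated extension of coherent sheaves, and $X^\circ$ is affine. So there is a matrix $b^\circ\in U'(\cO(X^\circ))$ with $E|_{X^\circ}=b^\circ G$.

For $z\in\Sigma$, choose small affine neighbourhoods $\cV_z\subset\cX$ whose pairwise intersections lie in $\cX^\circ$. By \eqref{eq:model}, $(b_z\bar\nu_z)^{-1}b^\circ$ is a block upper unitriangular automorphism of $G$ over $\cV_z\cap X^\circ$. As $\cV_z\cap\cX^\circ$ is affine, it lifts to some $h_z\in\cH(\cV_z\cap\cX^\circ)$.

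The sections $\nu_zh_z$ define a $\cU$-torsor on $\cX$, which is trivial by Step 2. So there are $\tilde b\in\cU(\cX^\circ)$ and $\tilde b_z\in\cU(\cV_z)$ with
\[
\tilde b=\tilde b_z\,\nu_z\,h_z\qquad\text{for all }z\in\Sigma .
\]
Modulo $\delta$, the matrices $b^\circ$ and $b_z$ solve the same equations. Hence $b^\circ$ and $\tilde b|_X$ differ on the left by a global section of $\cU|_X$. By \eqref{eq:vanishing} this section lies in $U'(A)$. Multiplying by it, we may assume that $\tilde b|_X=b^\circ$.

Put $\cE=\cE(\tilde b\Lambda)$. It equals $\tilde b\,\cG$ on $\cX^\circ$ and $\tilde b_z\,\cE(\nu_z\Lambda)$ on $\cV_z$, so it is a modification. Its restriction to $X$ agrees with $E$ at $\eta$, hence equals $E$. By Lemma~\ref{lem:dictionary}(3), it comes from an arc in $\BN_r$ through $K$.

Finally, $\tilde b\,\xi_i(\gamma/f)$ is upper unitriangular. So $s\sigma_i$ is a primitive vector of $\bigwedge^i(\tilde b\Lambda)$. Thus $\sigma_i$ has a pole along $\cC$, and the generic point of the arc does not have type $d$.
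\end{proof}

\section{Global Brill--Noether theory}\label{sec:global}

We return to an arbitrary surface $S$ and vector bundle $F$.

\subsection{Quot schemes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:strata}, every component is the closure of a stratum $Z_h$. By Section~\ref{sec:reduction} and Proposition~\ref{prop:strict}, this stratum is $Z_d$ for a composition $d$ of $r$. By Lemma~\ref{lem:strata} and Proposition~\ref{prop:general}, $Z_d$ is non-empty exactly when all parts are at most $e$ and $w(d)\le n$. By Propositions~\ref{prop:rigid} and~\ref{prop:deform}, its closure is a component exactly when $d$ is admissible. Disjoint irreducible locally closed sets have distinct closures, and Lemma~\ref{lem:strata} gives the codimension.
\end{proof}

Let $d$ be a composition of $r$ with parts at most $e$. List the numbers $(l-1)e+t$ with $1\le t\le d_l$ as $\pi_1<\dots<\pi_r$, and put $\epsilon(d)=\sum_k(\pi_k-k)\ge0$. Then $w(d)=\sum_k\lceil\pi_k/e\rceil$, and $\sum_k\pi_k=e\,w(d)-er+\frac12\sum_l d_l(d_l+1)$. Therefore
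\begin{equation}\label{eq:numerics}
n_e(r)\le w(d)\le n_e(r)+\epsilon(d),\qquad
\codim Z_d=r(r+e)+\epsilon(d)-(e-1)w(d).
\end{equation}
Equality $w(d)=n_e(r)$ holds only for the partition $d_{\min}=(e,\dots,e,b)$ with $1\le b\le e$.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) follows from \eqref{eq:numerics}, since $d_{\min}$ is admissible.

Sorting a composition into decreasing order does not increase its weight, and preserves $\sum d_l^2$. So the smallest codimension is attained by a partition. The hook lengths of a partition $d$ add up to $w(d)+\frac12(\sum d_l^2-r)$. This gives (2).

Since $w(d)\le\frac12r(r+1)$ and $\sum d_l^2\le er$, we have $\codim Z_d\le r^2+\frac12(e+1)r$. For $e\ge2$ this is less than $r(r+e)$. If $n=n_e(r)$, only $d_{\min}$ occurs. For $e,r\ge2$ we modify the end of $d_{\min}$: if $b\ge2$ we replace $b$ by $(b-1,1)$, and if $b=1$ we replace $(e,1)$ by $(e-1,2)$. The result has weight $n_e(r)+1$. It is a partition or equals $(2,\dots,2,1,2)$, so it is admissible. This proves (3).

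For (4), take $S=\mathbb A^2$, $F=\cO^n$ and $p=0$. Commuting pairs together with $n$ generating vectors form a $\mathrm{GL}_n$-torsor over $\Quot_n(F)$. This torsor is open in the product of the commuting variety with $\mathbb A^{n^2}$, and surjects onto the first factor. So components and codimensions correspond.
\end{proof}

\subsection{Stable sheaves}
We use two known facts. First, $M(c)$ is empty for $c\ll0$, by Bogomolov's inequality. Second, there is an integer $c_*$ such that for $c\ge c_*$ the space $M(c)$ is a non-empty irreducible local complete intersection of dimension $v(c)$, in which vector bundles are dense; see \cite{GL,OG} and \cite[Section 5.2 and Chapter 9]{HL}. Hence there is an integer $\beta\ge0$ such that $\dim M(c)\le v(c)+\beta$ for all non-empty $M(c)$.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Write $n_0=n_e(r)$. With $b$ as above, one computes $2en_0-r(r+e)=b(e-b)$. Thus $\rho=v(c-n_0)+2+b(e-b)$. So we can choose $\rho_0$, independently of $r$, such that $\rho\ge\rho_0$ implies $c-n_0\ge c_*+\beta$.

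Since $e\ge2$, Theorem~\ref{thm:main} and \eqref{eq:numerics} show that every component $\overline{Z_d}$ of $\BN_{r,n}(F)$ has dimension
\[
2+2en-r(r+e)-\epsilon(d)-(e-1)\bigl(n-w(d)\bigr)\ \le\ 2+2en-r(r+e)-(n-n_0).
\]
Let $Y_n\subset\BN_r(c)$ be the locus where $K^{\vee\vee}/K$ has length $n$. It consists of the loci $\BN_{r,n}(F)$, as $F$ runs through the vector bundles in $M(c-n)$. So it is empty for $n<n_0$, and
\[
\dim Y_n\le\rho-(n-n_0)+\bigl(\dim M(c-n)-v(c-n)\bigr).
\]
If $n>n_0$, then either $n-n_0>\beta$ or $c-n\ge c_*$. In both cases $\dim Y_n<\rho$.

For $n=n_0$, the loci $\BN_{r,n_0}(F)$ are projective, irreducible and of constant dimension, and the bundles $F$ form a non-empty irreducible family. So $Y_{n_0}$ is non-empty and irreducible, of dimension at most $\rho$.

\'Etale locally on $M(c)\times S$, a universal sheaf has a free resolution of length one. So $\BN_r(c)$ is the locus where a $(k+e)\times k$ matrix has rank at most $k-r$. The ambient scheme is Cohen--Macaulay of dimension $v(c)+2$. Therefore every component has dimension at least $\rho$, and the locus is Cohen--Macaulay if equality holds \cite[Exercise 10.9 and Theorem 18.18]{Ei}. It follows that $\BN_r(c)$ is the closure of $Y_{n_0}$, and that it is Cohen--Macaulay of dimension $\rho$.
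\end{proof}

\begin{thebibliography}{JKMRS}

\bibitem[BCJ]{BCJ} A.~Bayer, H.~Chen and Q.~Jiang, \emph{Brill--Noether theory of Hilbert schemes of points on surfaces}, Int. Math. Res. Not. (2024).

\bibitem[CFS]{CFS} J.~Carlson, E.~Friedlander and A.~Suslin, \emph{Modules for $\mathbb Z/p\times\mathbb Z/p$}, Comment. Math. Helv. 86 (2011).

\bibitem[CGOT]{CGOT} I.~Cavey, E.~Gorsky, A.~Oblomkov and J.~P.~Turner, \emph{Wall-crossing for Hilbert schemes}, arXiv:2607.05624.

\bibitem[Ei]{Ei} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem[EL]{EL} G.~Ellingsrud and M.~Lehn, \emph{Irreducibility of the punctual quotient scheme of a surface}, Ark. Mat. 37 (1999).

\bibitem[ES]{ES} G.~Ellingsrud and S.~A.~Str{\o}mme, \emph{An intersection number for the punctual Hilbert scheme of a surface}, Trans. Amer. Math. Soc. 350 (1998).

\bibitem[FM]{FM} M.~Finkelberg and I.~Mirkovi\'c, \emph{Semi-infinite flags I. Case of global curve $\mathbb P^1$}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).

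\bibitem[GL]{GL} D.~Gieseker and J.~Li, \emph{Moduli of high rank vector bundles over surfaces}, J. Amer. Math. Soc. 9 (1996).

\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[Ia]{Ia} A.~Iarrobino, \emph{Punctual Hilbert schemes}, Mem. Amer. Math. Soc. 188 (1977).

\bibitem[JKMRS]{JKMRS} S.~Jindal, A.~Kaushik, S.~Monavari, A.~T.~Ricolfi and S.~Schlegel Mejia, \emph{Purity and Quot schemes on surfaces}, arXiv:2611.37716.

\bibitem[MT]{MT} T.~S.~Motzkin and O.~Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. 80 (1955).

\bibitem[NY]{NY} H.~Nakajima and K.~Yoshioka, \emph{Perverse coherent sheaves on blow-up. II. Wall-crossing and Betti numbers formula}, J. Algebraic Geom. 20 (2011); arXiv:0806.0463.

\bibitem[OG]{OG} K.~O'Grady, \emph{Moduli of vector bundles on projective surfaces: some basic results}, Invent. Math. 123 (1996).

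\bibitem[Zh]{Zh} Y.~Zhao, \emph{The degeneracy loci for smooth moduli of sheaves}, arXiv:2408.14021.

\end{thebibliography}

\end{document}
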